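\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Enhanced Transmission Due to Disorder of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous bounds are obtained for the transmissivity of a layered medium that is periodic on average, at frequencies in a band gap. For a chain of identical scatterers we allow symmetrically distributed spacing errors of any size and with any correlations. The Liapunov exponent is then at most that of the periodic chain plus a term proportional to the shift of the integrated density of states. The coefficient of this term is optimal, and it is negative in a central window that occupies the fraction $1/\sqrt2$ of the gap. In this window such disorder enhances the transmission at every strength. Outside it, independent errors of arbitrarily small variance can suppress the transmission. For an arbitrary multilayer, the worst symmetric thickness errors are shown to be quarter-wave errors.
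\end{abstract}

\maketitle

It has been known for some time that disorder can make a periodic structure more transparent at a frequency in one of its band gaps. Freilikher, Liansky, Yurkevich, Maradudin, and McGurn \cite{FLYMM} found this numerically in three models, and concluded that the effect is universal when the disorder is weak. It was subsequently studied for tunneling barriers \cite{FPY,Luck}, and by further simulations \cite{DZL}. Exact solutions exist for white noise in the continuum limit \cite{Bocquet,GKA,CLTT} and for independent, completely random phases \cite{AB}. Correlated disorder has been treated analytically mainly by expansion in its strength \cite{IKM,KME}, and correlations can reverse the sign of the leading term \cite{KME}. To our knowledge, no previous result decides the sign of the effect when the strength, distribution, and correlations are all arbitrary. In this paper we decide it for symmetric errors in the spacings, by comparing each sample with the one in which all errors are reversed. We first state the results for three kinds of structure, and then prove them.

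We consider real solutions of
\begin{equation}
U''(z)+\frac{\omega^2}{c^2}\epsilon(z)U(z)=0 .
\end{equation}
In a homogeneous layer with wave number $k$ we represent $U$ by the complex number $\zeta=k^{1/2}(U-iU'/k)$. Crossing a thickness $d$ multiplies $\zeta$ by $e^{ikd}$. A lossless scatterer acts on $\zeta$ as a real-linear map of determinant one. If the $j$th of $n$ layers has an error $\xi_j$ in its phase thickness $kd$, the transfer matrix and the transmissivity are
\begin{equation}
M(\xi)=A_ne^{i\xi_n}\cdots A_1e^{i\xi_1},\qquad
T(\xi)=\frac{4}{(\|M\|+\|M\|^{-1})^2}.
\label{M}
\end{equation}
Here $A_j$ describes the error-free layer and the scatterer that follows it, and $\|\cdot\|$ is the operator norm. A different embedding medium changes $\ln T$ by a bounded amount. For stationary errors with $\langle|\xi_j|\rangle<\infty$, the Liapunov exponent is
\[
\gamma=\lim_{n\to\infty}\frac{\langle\ln\|M\|\rangle}{n}=-\lim_{n\to\infty}\frac{\langle\ln T\rangle}{2n}.
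\]
We call the errors \emph{symmetric} if the sequence $(-\xi_j)$ has the same joint distribution as $(\xi_j)$. No independence or decay of correlations is assumed.

The first structure is a chain of identical scatterers of arbitrary profile, with reflection and transmission amplitudes $r$ and $t$. They are separated by spacers of phase thickness $\theta+\xi_j$. Then $A_j=A$, with $\|A\|=(1+|r|)/|t|$ and $\operatorname{tr}A=2\cos\Theta/|t|$, where $\Theta-\theta$ is a phase determined by the scatterer. The gaps are given by $|\sin\Theta|<|r|$. In a gap the periodic chain has the exponent $\gamma_0$, where
\begin{equation}
\cosh\gamma_0=\frac{|\cos\Theta|}{|t|},\qquad
\tau\equiv\frac{\partial\gamma_0}{\partial\theta},\qquad
|\tau|=\frac{|\sin\Theta|}{\sqrt{|r|^2-\sin^2\Theta}} .
\end{equation}
Let $\nu$ be the mean number of nodes of $U$ per cell, minus the same number for the periodic chain. By oscillation theory \cite{JM}, $\nu$ is the shift of the integrated density of states per cell at $\omega$.

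Our main result is the following. \emph{At every frequency in a gap, for all stationary symmetric errors, and for every $w>0$ with $w\ge|\tau|$,}
\begin{equation}
\gamma\le\gamma_0+2|\nu|\ln w-\kappa(w)\langle\sin^2\xi_j\rangle ,
\label{main}
\end{equation}
\emph{where}
\begin{equation}
\kappa(w)=\frac{\eta}{2(1+e^{-\gamma_0}\|A\|)^2},\qquad
\eta=\frac{(1-e^{-2\gamma_0})(w-|\tau|)}{\max(1,w)\sqrt{1+w^2}} .
\label{kappa}
\end{equation}
Three choices of $w$ are of interest.

(i) The choice $w=1$ removes $\nu$. It is allowed when $|\tau|\le1$, that is, in the window
\begin{equation}
|\sin\Theta|\le |r|/\sqrt2 .
\label{window}
\end{equation}
There $\gamma\le\gamma_0-\kappa(1)\langle\sin^2\xi_j\rangle$ at every strength of the disorder, with $\kappa(1)>0$ in the interior of the window. In the window we also have, for every finite chain and all real numbers $\xi_j$,
\begin{equation}
\sqrt{T(\xi)T(-\xi)}\ge\frac{T(0)}{8}\exp\Big[2\kappa(1)\sum_{j=2}^n\sin^2\xi_j\Big].
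\label{finite}
\end{equation}

(ii) Let $\xi_c$ be the distance from $\theta$ to the nearest value at which $\omega$ is a band edge. If $|\xi_j|\le\xi_c$, then $\nu=0$. Any $w>|\tau|$ now gives $\gamma<\gamma_0$ for nonzero errors. Thus the weak-disorder effect holds throughout the gap, for arbitrary correlations and with an explicit range of validity.

(iii) For $\tau\ne0$, the choice $w=|\tau|$ gives
\begin{equation}
\gamma\le\gamma_0+2|\nu|\ln|\tau| .
\label{ids}
\end{equation}
Symmetric disorder can therefore increase the attenuation only by moving states across the frequency $\omega$, and only if $|\tau|>1$.

These results are sharp whenever $\theta>\pi/2$, so that errors near the quarter-wave values $\pm\pi/2$ leave the thicknesses positive. The coefficient of $|\nu|$ in Eq.~(\ref{ids}) then cannot be lowered. Moreover, at every gap frequency outside the window there are independent, identically distributed symmetric errors of arbitrarily small variance for which $\gamma>\gamma_0$. Hence, for $\theta>\pi/2$, \emph{the inequality $\gamma\le\gamma_0$ holds for all symmetric errors if and only if Eq.~(\ref{window}) holds.}

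The chain includes the ordinary Bragg mirror, in which two dielectrics have the same phase thickness $\theta$ and all layers fluctuate. The two kinds of interface act as $D=\operatorname{diag}(g,1/g)$ and $D^{-1}=iDi^{-1}$, where $g=(\epsilon_2/\epsilon_1)^{1/4}$. Up to signs and rotations at the ends of the sample, every layer therefore has $A=De^{i(\theta-\pi/2)}$. With $r$ the Fresnel coefficient, the gaps are $|\cos\theta|<|r|$ and the windows are $|\cos\theta|\le|r|/\sqrt2$, at any contrast.

The second structure is an arbitrary multilayer, periodic or not, at any frequency. \emph{For all $A_j$ of determinant one and all real $\xi_j$,}
\begin{equation}
\|M(\xi)\|\,\|M(-\xi)\|\le\max_{\sigma\in\{0,\pi/2\}^n}\|M(\sigma)\|^2 .
\label{quarter}
\end{equation}
Errors $\pi/2$ and $-\pi/2$ give the same matrix up to sign. The maximum of $\langle\ln\|M\|\rangle$ over all symmetric distributions is therefore attained by quarter-wave errors of random sign in a fixed set of layers.

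The same method applies to the first model of Ref.~\cite{FLYMM}, whose layers have unequal optical thicknesses. Its parameters are $\epsilon_1=2$, $\epsilon_2=3.5$, a common mean thickness $d$, and the gap frequency $\omega d/c=0.90$. \emph{For these parameters there is a constant $\kappa>0$ such that, per period,}
\begin{equation}
\gamma\le\gamma_0-\kappa\langle\sin^2\xi_1+\sin^2\xi_2\rangle
\label{fig}
\end{equation}
\emph{for all symmetric errors that are stationary from period to period.} The enhancement seen in the simulations of Ref.~\cite{FLYMM} for independent uniform errors thus holds at every strength and for every symmetric joint distribution.

The third structure has random dielectric constants, as in the second model of Ref.~\cite{FLYMM}. One slab in each period has the constant $\epsilon+s_j$, where $s_j=\Delta X_j$. The $X_j$ are independent and identically distributed, with $|X_j|\le1$, zero mean, and nonzero variance. Strong disorder of this kind increases the attenuation \cite{FLYMM}, so a restriction on $\Delta$ is needed. \emph{If $\omega$ lies in a gap of the periodic structure with $s_j\equiv s$ for every $|s|\le\Delta_0$, then $\gamma$ is strictly decreasing on $0\le\Delta\le\Delta_0$.}

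To see why thickness errors obey such bounds, let a vector $v_+$ propagate through the sample with errors $\xi_j$, and a vector $v_-$ through the sample with errors $-\xi_j$. The errors rotate the two vectors in opposite senses, so they leave the complex product $v_+v_-$ unchanged. We look for a function of this product that the scatterers cannot increase.

From now on the polar angle $\beta$ of $\zeta$ is a real number, not reduced modulo $2\pi$, and multiplication by $i$ adds $\pi/2$ to it. We call a positive continuous function $N(\zeta)$ a \emph{gauge of weight $w$} if it has three properties:
it is homogeneous of degree one in $|\zeta|$; it satisfies $N(i\zeta)=wN(\zeta)$; and $N^2$ is locally a supremum of squares of real linear forms.
Any norm invariant under multiplication by $i$ is a gauge of weight one. Norms adapted to a family of matrices are a standard tool for bounding its joint spectral radius \cite{Barabanov,GP}; the gauges with $w\neq1$ also keep count of the nodes. For vectors $v_\pm$ with angles $\alpha_\pm$ we define
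\begin{equation}
F(v_+,v_-)=|v_+||v_-|\,N\big(e^{i(\alpha_++\alpha_-)/2}\big)^2 .
\end{equation}
This quantity is unchanged by opposite errors.

Let $B$ be a real-linear map of positive determinant. It acts on angles by a continuous increasing function $f$ with $f(\beta+\pi)=f(\beta)+\pi$. Suppose that two gauges $N$ and $\tilde N$ of the same weight satisfy
\begin{equation}
\tilde N(B\zeta)\le(1-\eta|\sin\beta|)\,N(\zeta)
\label{one}
\end{equation}
for all $\zeta$, with some $0\le\eta\le1$. We claim that the corresponding functions $F$ and $\tilde F$ satisfy
\begin{equation}
\tilde F(Bv_+,Bv_-)\le\Big[1-\frac\eta2(\sin^2\alpha_++\sin^2\alpha_-)\Big]F(v_+,v_-).
\label{two}
\end{equation}

To prove this, take $|v_\pm|=1$ and write $\alpha_\pm=\beta\pm\delta$, $\zeta=e^{i\beta}$. Both sides of Eq.~(\ref{two}) are even and $\pi$-periodic in $\delta$, so we may assume $0\le\delta\le\pi/2$. Since $v_\pm=\cos\delta\,\zeta\pm\sin\delta\,i\zeta$,
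\begin{equation}
Z\equiv(Bv_+)(Bv_-)=\cos^2\!\delta\,(B\zeta)^2-\sin^2\!\delta\,(Bi\zeta)^2 .
\end{equation}
As $\sin^2\delta$ runs from $0$ to $1$, the point $Z$ moves uniformly along a straight segment. The segment avoids the origin because $B$ is invertible, and the angle $f(\beta+\delta)+f(\beta-\delta)$ of $Z$ varies continuously along it.

The left side of Eq.~(\ref{two}) equals $\tilde N(\sqrt Z)^2$. For any complex $h$ the function
\[
\big[\operatorname{Re}(h\sqrt Z)\big]^2=\tfrac12\big[\,|h|^2|Z|+\operatorname{Re}(h^2Z)\big]
\]
is convex in $Z$. Hence $\tilde N(\sqrt Z)^2$ is locally convex, and therefore convex along the segment. At $\delta=0$ its value is $\tilde N(B\zeta)^2$. At $\delta=\pi/2$ the angle of $\sqrt Z$ is $f(\beta+\pi/2)-\pi/2$, so its value is $w^{-2}\tilde N(Bi\zeta)^2$. Applying Eq.~(\ref{one}) to $\zeta$ and $i\zeta$, and using $N(i\zeta)=wN(\zeta)$, we find
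\begin{align}
\tilde F/F&\le\cos^2\!\delta\,(1-\eta|\sin\beta|)^2+\sin^2\!\delta\,(1-\eta|\cos\beta|)^2\nonumber\\
&\le1-\eta\,(\cos^2\!\delta\sin^2\!\beta+\sin^2\!\delta\cos^2\!\beta).
\end{align}
The last bracket equals $(\sin^2\alpha_++\sin^2\alpha_-)/2$, which proves Eq.~(\ref{two}).

We now construct a gauge for the chain. Change the sign of $A$ if necessary, and rotate the plane so that its expanding eigenvector is $\zeta=1$. Then $A=e^{\gamma_0}B$, where for $\zeta=a+ib$
\begin{equation}
B\zeta=a+pb+ixb,\qquad x=e^{-2\gamma_0},\qquad p=\tau(1-x).
\label{B}
\end{equation}
The value of $p$ follows by differentiating
\[
2\cosh\gamma_0(\theta+\xi)=e^{\gamma_0}[(1+x)\cos\xi+p\sin\xi]
\]
at $\xi=0$. Complex conjugation reverses the signs of $\tau$, of the errors, and of all angles, so we may assume $\tau\ge0$. We choose $f(0)=0$, and set $\phi_0=0$ and $\phi_j=f(\phi_{j-1}+\xi_j)$. Each advance of the angle by $\pi$ adds one node, so $\nu=\lim\langle\phi_n\rangle/\pi n$.

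For integer $m$ and $m\pi/2\le\beta\le(m+1)\pi/2$ we put
\begin{equation}
N(\zeta)=|\zeta|\,w^m\big[\cos(\beta-m\pi/2)+w\sin(\beta-m\pi/2)\big].
\label{spiral}
\end{equation}
The level curves of $N$ are polygonal spirals. For $|\beta|\le\pi/2$ we have $N=a+\max(wb,-b/w)$. Together with $N(i\zeta)=wN(\zeta)$, this shows that $N$ is a gauge.

In the half-plane $0\le\beta\le\pi$, which $B$ preserves,
\[
N=wb+\max(a,-w^2a)\le|\zeta|\max(1,w)\sqrt{1+w^2}.
\]
Increasing $a$ by $pb\ge0$ increases $\max(a,-w^2a)$ by at most $pb$. Hence
\begin{equation}
N(B\zeta)\le N(\zeta)-(1-x)(w-\tau)\,b .
\end{equation}
This gives Eq.~(\ref{one}) with $\tilde N=N$ and the $\eta$ of Eq.~(\ref{kappa}). It extends to all $\beta$ because $B$ commutes with the shift $\beta\to\beta+\pi$.

Let $\alpha_j^\pm$ be the angles of the two vectors just after the $j$th error. Iterating Eq.~(\ref{two}) gives
\begin{equation}
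F_n\le F_0\exp\Big[-\frac\eta2\sum_{j=1}^n(\sin^2\alpha_j^++\sin^2\alpha_j^-)\Big].
\label{iter}
\end{equation}
The smaller singular value of $B$ is $x/\|B\|$, so
\[
|\sin f(\alpha)|=\frac{x|\sin\alpha|}{|Be^{i\alpha}|}\le\|B\|\,|\sin\alpha| .
\]
Since $\alpha_j^\pm=f(\alpha_{j-1}^\pm)\pm\xi_j$, it follows that $|\sin\xi_j|\le|\sin\alpha^\pm_j|+\|B\|\,|\sin\alpha^\pm_{j-1}|$. The triangle inequality then gives, for either sign,
\begin{equation}
S\equiv\sum_{j=2}^n\sin^2\xi_j\le(1+\|B\|)^2\sum_{j=1}^n\sin^2\alpha_j^\pm .
\label{S}
\end{equation}
Thus $F_n\le F_0e^{-2\kappa(w)S}$.

From Eq.~(\ref{spiral}),
\[
\ln F=\ln(|v_+||v_-|)+\frac2\pi(\alpha_++\alpha_-)\ln w+O(1).
\]
Choose unit initial vectors, with angles in $[0,\pi)$, on which $M(\xi)$ and $M(-\xi)$ attain their norms. Because $f$ is increasing, their final angles are within $\pi$ of $\phi_n(\xi)$ and $\phi_n(-\xi)$. Therefore
\begin{equation}
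\ln\big(\|M(\xi)\|\,\|M(-\xi)\|\big)\le2n\gamma_0-\frac2\pi\big[\phi_n(\xi)+\phi_n(-\xi)\big]\ln w-2\kappa(w)S+C,
\label{path}
\end{equation}
where $C$ depends only on $w$.

For symmetric errors the two samples have the same distribution. Averaging Eq.~(\ref{path}) and dividing by $2n$, we obtain
\[
\gamma\le\gamma_0-2\nu\ln w-\kappa(w)\langle\sin^2\xi_j\rangle .
\]
Since $\gamma\ge0$ and $w$ may be arbitrarily large, $\nu\le0$. This proves Eq.~(\ref{main}).

For $w=1$ we have $1\le F/(|v_+||v_-|)\le2$, so we may take $C=\ln2$. Equation~(\ref{finite}) then follows from $T\ge\|M\|^{-2}$ and $T(0)\le4e^{-2n\gamma_0}$. In case (ii), $\phi_n$ lies between its values for the constant errors $-\xi_c$ and $\xi_c$. These values are bounded, because both periodic chains are in the closure of the original gap. Hence $\nu=0$.

We turn to the sharpness of the bounds, with $\tau>0$. Put an error $\pm\pi/2$ of random sign in every $m$th spacer, with a random offset to make the sequence stationary. For large $m$, Eq.~(\ref{B}) gives
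\[
\cosh m\gamma=\tfrac12|\operatorname{tr}(A^mi)|=\tau\sinh m\gamma_0 ,
\]
so that $m(\gamma-\gamma_0)\to\ln\tau$. The contracting direction of $B$ is $a+\tau b=0$, and its angle lies in $(\pi/2,\pi)$. After an error $+\pi/2$ the angle therefore relaxes back to where it was, while after an error $-\pi/2$ it ends lower by $\pi$. Thus $\nu=-1/2m$, and $(\gamma-\gamma_0)/|\nu|\to2\ln\tau$. The coefficient in Eq.~(\ref{ids}) is optimal.

Next let $\tau>1$. Take independent errors that vanish with probability $1-\rho$, and are otherwise uniform on two short intervals centered at $\pm\pi/2$. Put $\ell(\zeta)=a+\tau b$ and $y=\ell(i\zeta)/\ell(\zeta)$. The map $B$ conserves $\ell$ and sends $y$ to $\tau+x(y-\tau)$. An error $\xi$ multiplies $\ell$ by $\cos\xi+y\sin\xi$ and sends $y$ to $\tan(\arctan y-\xi)$. Starting from $\zeta=1$, and writing $y_j$ for the value just before the $j$th error, we get
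\begin{equation}
\big\langle\ln|\ell(M\zeta)|\big\rangle=n\gamma_0+\rho\sum_{j=1}^n\langle G(y_j)\rangle ,
\label{dilute}
\end{equation}
where $G(y)$ is the mean of $\ln|\cos\xi+y\sin\xi|$ over the two intervals. The function $G$ is continuous and bounded below. For short enough intervals $G(\tau)$ is close to $\ln\tau$, and so is positive.

A nonzero error occurs in the $K$ spacers preceding the $j$th with probability at most $K\rho$. If none does, then either $y_j=\tau$ or $|y_j-\tau|\le x^K|y'-\tau|$, where $y'$ is the value just after the last nonzero error. The density of $\arctan y'$ is bounded independently of $\rho$ and $j$. Hence $y_j\to\tau$ in probability as $\rho\to0$, uniformly in $j$. For small $\rho$, Eq.~(\ref{dilute}) gives $\gamma\ge\gamma_0+\rho G(\tau)/2>\gamma_0$, although the variance of the errors is only of order $\rho$.

Symmetry cannot be weakened to zero mean. For $\theta>\pi$, let $\xi_j=\delta-\pi$ with probability $\delta/\pi$, and $\xi_j=\delta$ otherwise. These errors have zero mean but simply replace $\theta$ by $\theta+\delta$. For small $\delta>0$ this increases $\gamma$ whenever $\tau>0$.

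For the arbitrary multilayer we define gauges of weight one by
\begin{equation}
N_{n+1}(\zeta)=|\zeta|,\qquad N_j(\zeta)=\max\{N_{j+1}(A_j\zeta),\,N_{j+1}(A_ji\zeta)\}.
\end{equation}
Equation~(\ref{one}) holds at every step with $\eta=0$, and $N_1(\zeta)=\max_\sigma|M(\sigma)\zeta|$. Iterating Eq.~(\ref{two}), we find for unit vectors $v_\pm$ that
\[
|M(\xi)v_+|\,|M(-\xi)v_-|\le\max_{|\zeta|=1}N_1(\zeta)^2 .
\]
This is Eq.~(\ref{quarter}).

For the first model of Ref.~\cite{FLYMM} we have $A_1=De^{i\theta_1}$ and $A_2=D^{-1}e^{i\theta_2}$, with $g=1.15016$, $\theta_1=1.27279$, and $\theta_2=1.68375$. The expanding eigenvalue of $A_2A_1$ is $-1.2231$, and its unit eigenvector is $u_1=(0.2324,0.9726)$. The unit vector along $A_1u_1$ is $u_2=(-0.9134,0.4070)$. Use the basis $(u_j,iu_j)$ in layers of type $j$. Then $A_1=1.0848\,B_1$ and $A_2=-1.1276\,B_2$, where $B_j(a+ib)=a+p_jb+ix_jb$ and
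\[
(p_1,x_1)=(0.2108,\,0.8498),\qquad(p_2,x_2)=(0.1282,\,0.7866).
\]
We take the norms
\begin{equation}
N_1(\zeta)=|a|+|b|,\qquad
N_2(\zeta)=\max_{\zeta'\in\{\zeta,\,i\zeta\}}\big[N_1(B_2\zeta')+0.005\,|\operatorname{Im}\zeta'|\big].
\end{equation}
By definition $N_1(B_2\zeta)\le N_2(\zeta)-0.005|b|$. Furthermore,
\begin{align*}
N_1(B_2i)&=p_2+x_2<0.92,\\
N_1(B_2B_1i)&=p_1+p_2x_1+x_1x_2<0.99,\\
N_1(B_2iB_1i)&=x_1-p_1p_2+x_2p_1<0.99 .
\end{align*}
Hence $N_2(1)=1$ and $N_2(B_1i)\le0.995$, and the triangle inequality gives $N_2(B_1\zeta)\le N_1(\zeta)-0.005|b|$. Equation~(\ref{one}) therefore holds in both layers with $w=1$ and some $\eta>0$. Equations~(\ref{iter}) and (\ref{S}) follow as before, with $\|B\|$ replaced by $\max_j\|B_j\|$. Averaging yields Eq.~(\ref{fig}).

For the random dielectric constants we use concavity in each variable separately. A comparison of this type is familiar below the spectrum \cite{Zerner}; here it works in any gap. Let $f_s$ be the angle map of one period, with angles measured in a nonrandom layer. By Sturm's comparison theorem it increases with $s$. Since $\omega$ stays in a gap, we may normalize $f_s$ continuously so that it has an attracting fixed point $\beta_+(s)$ between repelling ones $\beta_-(s)$ and $\beta_-(s)+\pi$. Then $\beta_+$ increases with $s$ and $\beta_-$ decreases. A slight enlargement of $[\beta_+(-\Delta_0),\beta_+(\Delta_0)]$ therefore has length less than $\pi$, and is mapped into itself by every $f_s$ with $|s|\le\Delta_0$.

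Choose a vector $u$ in the interior of this cone and a linear form $\ell$ that is positive on its closure, apart from the origin. In the basis formed by the edges of the cone, the entries of $M$ have a common sign. Hence $P(s_1,\dots,s_n)=\ell(Mu)$ does not vanish for $|s_j|\le\Delta_0$, and $\ln|P|=\ln\|M\|+O(1)$ uniformly.

As a function of one $s_j$, $P$ is entire of order at most $1/2$. Its zeros $\lambda_m$ are the eigenvalues of a Sturm--Liouville problem on the $j$th slab, with real separated boundary conditions supplied by the rest of the sample, so they are real. By comparison with the Dirichlet problem, one of them lies within a fixed distance of the origin, whatever the boundary conditions. Hadamard's factorization gives
\begin{equation}
\partial_j^2\ln|P|=-\sum_m\frac1{(s_j-\lambda_m)^2}\le-\kappa'<0,
\end{equation}
where $\partial_j=\partial/\partial s_j$ and $\kappa'$ is independent of $j$, $n$, and the sample. Using independence and $\langle X_j\rangle=0$, we find
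\begin{equation}
\frac{d\langle\ln|P|\rangle}{d\Delta}
=\sum_j\Big\langle X_j\Big[\partial_j\ln|P|-\partial_j\ln|P|\big|_{s_j=0}\Big]\Big\rangle
\le-n\kappa'\Delta\langle X_1^2\rangle .
\end{equation}
Integrating over $\Delta$, dividing by $n$, and letting $n\to\infty$ proves that $\gamma$ is strictly decreasing.

In conclusion, we have proved that in the central window of each gap of a chain of identical scatterers, the enhancement of transmission by symmetric spacing errors requires neither weak disorder nor independence. For spacers thicker than a quarter wave, the window $|\sin\Theta|\le|r|/\sqrt2$ is exact. Throughout the gap, any excess attenuation is bounded by the shift of the integrated density of states, with an optimal coefficient. For strong thickness errors we have compared the disordered structure with the periodic one, and do not claim that $\gamma$ is monotonic in their strength. For dielectric-constant disorder we have proved monotonicity up to the closing of the gap; the unbounded Gaussian fluctuations of the third model of Ref.~\cite{FLYMM} are not covered.

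\begin{thebibliography}{99}
\bibitem{FLYMM} V. D. Freilikher, B. A. Liansky, I. V. Yurkevich, A. A. Maradudin, and A. R. McGurn, Phys. Rev. E \textbf{51}, 6301 (1995).
\bibitem{FPY} V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. B \textbf{53}, 7413 (1996).
\bibitem{Luck} J. M. Luck, J. Phys. A \textbf{37}, 259 (2004).
\bibitem{DZL} L. I. Deych, D. Zaslavsky, and A. A. Lisyansky, Phys. Rev. Lett. \textbf{81}, 5390 (1998).
\bibitem{Bocquet} M. Bocquet, Nucl. Phys. B \textbf{546}, 621 (1999).
\bibitem{GKA} A. A. Greshnov, M. A. Kaliteevski, and R. A. Abram, Solid State Commun. \textbf{158}, 38 (2013).
\bibitem{CLTT} A. Comtet, J. M. Luck, C. Texier, and Y. Tourigny, J. Stat. Phys. \textbf{150}, 13 (2013).
\bibitem{AB} A. Avila and J. Bochi, Israel J. Math. \textbf{131}, 125 (2002).
\bibitem{IKM} F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. \textbf{512}, 125 (2012).
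\bibitem{KME} E. T. Kokkinakis, K. G. Makris, and E. N. Economou, arXiv:2612.08563.
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{Barabanov} N. E. Barabanov, Autom. Remote Control \textbf{49}, 152 (1988).
\bibitem{GP} N. Guglielmi and V. Protasov, Found. Comput. Math. \textbf{13}, 37 (2013).
\bibitem{Zerner} M. P. W. Zerner, Ann. Appl. Probab. \textbf{8}, 246 (1998).
\end{thebibliography}

\end{document}
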